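\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sharp Estimates for Stabilization in $H^\infty_\R(\D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,f_2$ lie in the unit ball of $H^\infty_\R(\D)$, with $|f_1|+|f_2|\ge\delta$, and let $f_1$ have constant sign at the real points where $|f_2|<\epsilon$. By a theorem of Wick, the equation $f_1g_1+f_2g_2=1$ has a solution in $H^\infty_\R(\D)$ with $g_1,g_1^{-1},g_2$ bounded by a constant $C(\delta,\epsilon)$. We show that, for $\delta\le 1/2$, the best constant satisfies
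$$
\log C(\delta,\epsilon)\asymp\frac1\delta\log\frac1\delta+\frac1\epsilon,
$$
and that
$$
\log C(\delta,\epsilon)\sim\frac{\pi e}{4}\,\frac1\delta\log\frac1\delta
\qquad\text{as }\delta\to0,\quad \epsilon\ge\frac{\pi\delta}{\log(1/\delta)}.
$$
The same asymptotic formula holds for the best constant in Treil's theorem that $H^\infty(\D)$ has stable rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\noindent
\begin{tabular}{@{}lp{0.8\textwidth}}
$\D,\ \T$ & the unit disc and the unit circle;\\[2pt]
$\C_+,\ \Sigma$ & the upper half-plane and the strip $\{z=x+iy:|y|<\pi/2\}$;\\[2pt]
$m,\ dA$ & normalized arc length on $\T$, and area measure;\\[2pt]
$[a]$ & the unit mass at the point $a$;\\[2pt]
$b_a$ & the Blaschke factor $(z-a)/(1-\bar az)$;\\[2pt]
$P_a,\ P[w]$ & the Poisson kernel $(1-|a|^2)/|\zeta-a|^2$, and the harmonic extension of $w$ to the domain in use;\\[2pt]
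$\rho$ & the reciprocal of the hyperbolic density: $(1-|z|^2)/2$ in $\D$, and $\cos y$ in $\Sigma$;\\[2pt]
$\cH$ & the functions analytic near $\overline\D$, with $\|h\|_1:=\int_\T|h|\,|dz|$;\\[2pt]
$H^\infty_\R(\D)$ & the bounded analytic functions that are \textit{real symmetric}, that is, $f(\bar z)=\overline{f(z)}$;\\[2pt]
$C,\ C_\eta$ & an absolute constant, and a constant depending only on $\eta$.
\end{tabular}

\setcounter{section}{-1}
\section{Introduction and Main Results}

A commutative unital ring has Bass stable rank one if every solvable equation
\begin{equation}\label{bezout}
f_1g_1+f_2g_2=1
\end{equation}
has a solution with $g_1$ invertible. Treil established this property for $H^\infty(\D)$, with control of the norms.

\begin{thm}[S. Treil, \cite{Treil}]\label{treil}
If $f_1,f_2$ lie in the unit ball of $H^\infty(\D)$ and $|f_1|+|f_2|\ge\delta>0$ on $\D$, then \eqref{bezout} has an analytic solution with $\|g_1\|_\infty,\|g_1^{-1}\|_\infty,\|g_2\|_\infty\le C(\delta)$.
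\end{thm}

In Control Theory such a solution gives a stable controller that stabilizes a plant, and there one needs real coefficients. An invertible element of $H^\infty_\R(\D)$ cannot change sign on $(-1,1)$, which creates an obstruction. In fact this algebra has stable rank two \cite{MW}. Call a pair $f_1,f_2$ in the unit ball of $H^\infty_\R(\D)$ \textit{$(\delta,\epsilon)$-admissible} if $|f_1|+|f_2|\ge\delta$ on $\D$ and $f_1$ is positive throughout, or negative throughout, the set $\{x\in(-1,1):|f_2(x)|<\epsilon\}$.

\begin{thm}[B. D. Wick, \cite{Wick}]\label{wick}
For every $(\delta,\epsilon)$-admissible pair, \eqref{bezout} has a solution in $H^\infty_\R(\D)$ with $\|g_1\|_\infty,\|g_1^{-1}\|_\infty,\|g_2\|_\infty\le C(\delta,\epsilon)$.
\end{thm}

As recorded in \cite{Wick}, Mortini and Mikkola observed that the constant has to depend on $\epsilon$. Mortini \cite{Mortini} later found a short proof that admissible pairs are reducible. We know of no explicit rate for either constant in the literature.

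From here on $C(\delta)$ and $C(\delta,\epsilon)$ are the \textit{best} constants in these theorems, for $0<\delta<1$ and $0<\epsilon\le1$. They are non-increasing in each variable. Put
$$
N:=\log\frac1\delta,\qquad X:=\frac N\delta,\qquad Y:=\frac\pi\epsilon,
$$
and
\begin{equation}\label{defE}
E(X,Y):=\min_{0<\lambda\le1}e^\lambda\max\left\{\frac X\lambda,Y\right\}
=\begin{cases}eX,& Y\le X,\\ Ye^{X/Y},& Y\ge X.\end{cases}
\end{equation}

\begin{thm}\label{main}
As $\min\{\delta,\epsilon\}\to0$,
$$
(1-o(1))\,\frac\pi4\max\left\{eX,\frac Y2\right\}\le\log C(\delta,\epsilon)\le(1+o(1))\,\frac\pi4\,E(X,Y).
$$
Moreover, $\log C(\delta)\sim\frac{\pi e}4X$ as $\delta\to0$.
\end{thm}

\begin{cor}\label{maincor}
\leavevmode
\begin{itemize}
\item[(i)] For $0<\delta\le1/2$ and $0<\epsilon\le1$, with absolute constants,
$$
\log C(\delta,\epsilon)\asymp\frac1\delta\log\frac1\delta+\frac1\epsilon.
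$$
\item[(ii)] As $\delta\to0$, uniformly for $\pi\delta/\log(1/\delta)\le\epsilon\le1$,
$$
\log C(\delta,\epsilon)\sim\frac{\pi e}4\,\frac1\delta\log\frac1\delta.
$$
\item[(iii)] For fixed $\delta$, every limit point of $\epsilon\log C(\delta,\epsilon)$ as $\epsilon\to0$ lies in $[\pi^2/8,\pi^2/4]$.
\end{itemize}
\end{cor}

When neither parameter is small, (i) follows from monotonicity and from the bound $C(\delta,\epsilon)\ge1/\delta$ given by the pair $(\delta,0)$. The rest of the corollary is read off from the theorem. Thus the order of $\log C(\delta,\epsilon)$ is determined in both parameters, and its leading coefficient is determined in a range that contains $\epsilon\ge c\delta$ for every fixed $c>0$. We do not determine the leading coefficient for $\epsilon<\pi\delta/\log(1/\delta)$. There our two bounds differ asymptotically by a factor less than $2.41$.

The proof does not use Theorems \ref{treil} and \ref{wick}, but it shares with \cite{Treil,Wick} the plan of interpolating a corrected logarithm of $f_1$, and the use of contours and slits. The factor $e$ comes from Uchiyama's lemma, whose proof by Green's formula \cite{PTW} we adapt. Wulan and Xu \cite{WX} showed that $e$ is optimal in that lemma, and the martingale $\log H_i$ in Section \ref{lower} is modelled on the same nested sets as their example. We also use the method of Ahlfors' Schwarz lemma \cite{Ahlfors}, the interpolation functions of Jones \cite{Jones}, and the selection theorems of Marcus--Spielman--Srivastava \cite{MSS} and Bownik \cite{Bownik}.

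\section{Idea of the Proof}\label{idea}

We first reduce the upper bound to two propositions. Replacing $\delta$ by $\min\{\delta,\sqrt\epsilon\}$ changes $E(X,Y)$ by a factor $1+o(1)$, so we may assume that $\delta\to0$. We may also assume that the sign of $f_1$ in the definition of admissibility is positive.

Call such an admissible pair $(f,B)$ \textit{regular} if $f\in\cH$ and $B$ is a finite Blaschke product with simple zeros. It is enough to treat regular pairs. To see this, we use the expansion
\begin{equation}\label{green}
\log\frac1{|b_a(z)|}=(1+o(1))(1-|a|)P_z(a/|a|)\qquad(|a|\to1),
\end{equation}
which is uniform for $z\in\overline\D$ at a distance from $a$ that is bounded below. The case $f_2\equiv0$ is trivial. Otherwise let $f(z)=f_1(rz)$ and $q(z)=f_2(rz)$, where $r<1$ and $q$ has no zeros on $\T$. Put $\tau=\delta^2\epsilon^2$ and write $q=B_0OO_1$. Here $B_0$ is a real symmetric finite Blaschke product, and $O,O_1$ are outer functions, positive at $0$, with
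$$
|O|=\max\{|q|,\tau\},\qquad |O_1|=\min\{1,|q|/\tau\}\qquad\text{on }\T.
$$
Take real symmetric finite Blaschke products $B_k$, positive at $0$, whose zeros approach $\T\cap\{|q|\le\tau\}$ and satisfy $\sum(1-|a|)[a]\to\log(1/|O_1|)\,dm$ weakly. By \eqref{green}, $B_k\to O_1$ in $\D$, and $|B_k|\to|O_1|$ uniformly on $\overline\D\cap\{|q|\ge2\tau\}$. So for large $k$ a small symmetric perturbation $B$ of $B_0B_k$ has simple zeros and satisfies $|B|\ge|q|-3\tau$ on $\D$. The pair $(f,B)$ is regular and $(\delta-3\tau,\epsilon-3\tau)$-admissible. A solution $(g_1,g_2)$ for it gives the solution $(g_1,g_2/O)$ for $(f,OB)$. Now let $k\to\infty$ and $r\to1$, and apply Montel's theorem. The loss is negligible, because $\tau=o(\min\{\delta,\epsilon\})$ and $\log(1/\tau)=o(X+Y)$.

Let $Z$ be the zero set of $B$, which we may assume is non-empty. We look for a function $u$ with $e^u=f$ on $Z$ and with $\|\re u\|_\infty$ as small as possible. The difficulty lies in choosing a branch of $\log f$ at each point of $Z$. We first relax this discrete problem, by allowing an arbitrary imaginary constant on each component of a sublevel set of $B$.

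\begin{prop}\label{relaxed}
Let $0<\eta<1/10$, and let $\delta$ be sufficiently small in terms of $\eta$. For every regular $(\delta,\epsilon)$-admissible pair $(f,B)$ there are a number $\sigma\in[\delta/C_\eta,\delta/10]$, a locally constant real function $\theta$ on $\{|B|<\sigma\}$, and a real symmetric $u\in\cH$ such that
\begin{itemize}
\item[(i)] $\theta(\bar z)=-\theta(z)$;
\item[(ii)] $e^u=fe^{i\theta}$ on $Z$;
\item[(iii)] $\|\re u\|_\infty\le(\pi/4+C\eta)E(X,Y)$.
\end{itemize}
\end{prop}

The constants can then be removed by a correcting function whose size is of lower order.

\begin{prop}\label{correct}
Let $B$ be a finite Blaschke product with simple zeros and zero set $Z$. Let $0<\sigma\le1/10$, and let $\theta$ be a locally constant real function on $\{|B|<\sigma\}$. Then there is $\kappa\in\cH$ with
$$
e^\kappa=e^{i\theta}\ \text{ on }Z,\qquad \|\re\kappa\|_\infty\le\frac C\sigma\left(\log\frac1\sigma\right)^{2/3}.
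$$
\end{prop}

These two statements give the upper bound. The function $\theta$ of Proposition \ref{relaxed} vanishes on the components that meet $\R$. So we can apply Proposition \ref{correct} to the function equal to $\theta$ in $\C_+$ and to $0$ elsewhere. Then
$$
g_1(z):=\exp\left(\kappa(z)+\overline{\kappa(\bar z)}-u(z)\right)
$$
is real symmetric, $fg_1=1$ on $Z$, and
$$
\big|\log|g_1|\big|\le(\pi/4+C\eta)E(X,Y)+C_\eta N^{2/3}/\delta.
$$
The last term is $o(X)$. The function $g_2:=(1-fg_1)/B$ satisfies $\|g_2\|_\infty\le1+\|g_1\|_\infty$, and $\eta$ is arbitrary.

Both propositions are proved by duality. For $\ell:Z\to\C$ define the seminorm
$$
\|\ell\|:=\inf\{\|\re u\|_\infty:u\in\cH,\ u|_Z=\ell\}.
$$
A real-linear functional bounded by this seminorm has the form $\Lambda(\ell)=\re\sum_{a\in Z}c_a\ell(a)$, with $\sum c_a$ real. We attach to it the differential
\begin{equation}\label{omega}
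\omega:=\frac1{2\pi i}\sum_{a\in Z}\left(\frac{c_a}{z-a}+\frac{\overline{c_aa}}{1-\bar az}\right)dz=\frac hB\,dz,\qquad h\in\cH.
\end{equation}
It is real along $\T$, and $\Lambda(u|_Z)=\int_\T(\re u)\,\omega$ for $u\in\cH$. Hence
$$
\|\Lambda\|=\int_\T|\omega|=\|h\|_1.
$$
Symmetrization is a contractive projection. So for real symmetric $\ell$ we may restrict to real symmetric $u$, and to functionals with $c_{\bar a}=\overline{c_a}$.

Finally, the \textit{intensity} of a measure $\mu$ on $\D$ will mean the best constant in $\int|k|\,d|\mu|\le \mathrm{const}\cdot\|k\|_1$, $k\in\cH$. By Carleson's embedding theorem it is comparable to the usual constant defined with squares. The intensity of arc length on a curve is conformally invariant.

\section{Interpolation of the Logarithm up to Constants}\label{logsection}

In this section we prove Proposition \ref{relaxed}. Put
$$
p:=1+1/\eta,\qquad\delta':=(1-\eta)\delta,\qquad\sigma:=e^{-K}\delta',\qquad\Omega:=\{|B|<\sigma\},
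$$
where $K\in[9\eta^{-3},10\eta^{-3}]$ is chosen so that $\sigma$ is a regular value of $|B|$. By the maximum principle, the components of $\Omega$ are Jordan domains with disjoint closures. A component that meets $\R$ is symmetric, and meets $\R$ in a single interval.

Let $N':=1+\log(1/(\eta\delta))$. Composing $\log|f|$ with a mollification of $s\mapsto\max\{s,-N'\}$ gives a smooth subharmonic function $\phi$ on $\overline\D$ such that
\begin{equation}\label{phi}
-N'\le\phi\le0,\qquad\phi=\log|f|\ \text{ where }|f|\ge\eta\delta,\qquad\supp\Delta\phi\subset\{|B|\ge\delta'\}.
\end{equation}

\subsection{The Dual Problem}
Choose a real symmetric branch $L$ of $\log f$ on $\Omega$, with one exception. On a component whose real interval lies in $\{f<0\}$, let $L=\log(-f)\pm i\pi$ for $\pm\im z>0$, where $\log(-f)$ is real on that interval. We have $|B|\ge\epsilon$ on these intervals, so $L$ is defined on $Z$.

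We need to bound the distance from $L|_Z$ to the space of all $i\theta|_Z$, with $\theta$ as in Proposition \ref{relaxed}(i). By duality, we must estimate $\Lambda(L)$ when $\|h\|_1=1$ and the sum of the $c_a$ over each component of $\Omega$ is real. The last condition says that $\im\omega$ has no periods in $\overline\D\setminus\Omega$. Thus there is a harmonic function $v$ on that set with
$$
dv=\im\omega,\qquad v|_\T=0,\qquad|\nabla v|=|h/B|.
$$

\begin{lm}\label{formula}
Let $(\alpha_j,\beta_j)$ be the components of $\{x\in(-1,1):f(x)<0\}$. Then
\begin{equation}\label{dual}
\Lambda(L)=\int_\T\phi\,\omega-\int v\,\Delta\phi\,dA+2\pi\sum_j\big(v(\beta_j)-v(\alpha_j)\big)-2\pi\sum_j\int_{\alpha_j}^{\beta_j}\im\omega.
\end{equation}
\end{lm}

\begin{proof}
Let $(x_k^-,x_k^+)$ be the intervals across which $L$ jumps. The residue theorem gives
$$
\sum c_aL(a)=\int_{\partial\Omega}L\,\omega+2\pi i\sum_k\int_{x_k^-}^{x_k^+}\omega.
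$$
Take real parts, and integrate $(\im L)\,dv$ by parts along $\partial\Omega$. There $\re\omega=-{*dv}$ and $d\im L=*d\phi$, so
$$
\Lambda(L)=\int_{\partial\Omega}(v\,{*d\phi}-\phi\,{*dv})+2\pi\sum_k\Big(v(x_k^+)-v(x_k^-)-\int_{x_k^-}^{x_k^+}\im\omega\Big).
$$
Green's formula in $\D\setminus\overline\Omega$ turns the first integral into the first two terms of \eqref{dual}. The sum equals the last two terms, since $dv=\im\omega$ on the rest of each $(\alpha_j,\beta_j)$.
\end{proof}

\subsection{A Majorant for $h$}
We move to the strip $\Sigma$ by the map $\tanh(z/2)$, whose derivative we call $h_0$. The functions $f,B,\phi,v$ are composed with this map, while $h$ and other elements of $\cH$ are transplanted as differentials $h\,dz$. We keep the same letters, so $\int_{\partial\Sigma}|h|=1$. For $0\le w\in L^1(\partial\Sigma)$ put
$$
W_w:=P[w^{1/p}]^p.
$$
Subharmonicity gives $|k|\le W_{|k|}$ for $k\in\cH$. The reverse Minkowski inequality gives $W_w+W_{w'}\le W_{w+w'}$, and Jensen's inequality gives $W_w\le P[w]$. For $w\neq0$ we have, using Harnack's inequality,
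\begin{equation}\label{harnack}
\Delta\log W_w\le0,\qquad\rho|\nabla\log W_w|\le p.
\end{equation}
The next lemma is the source of the factor $\pi/4$.

\begin{lm}\label{majorant}
There are a number $t\in(0,\eta)$, depending only on $\eta$, and a function $w$ with $\int w\le\pi/4+C\eta$, such that $W:=W_w$ satisfies
$$
W\ge\eta(|h|+|h_0|)\ \text{ in }\Sigma,\qquad W\ge|h|\ \text{ on }T:=\{|B|+\rho|B'|\le t\}.
$$
\end{lm}

\begin{proof}
The first inequality is obtained by adding $\eta(|h|+|h_0|)$ to $w$, so consider the second. The set $T$ is compact, and
$$
\mathbf n(k):=\inf\Big\{\int w:|k|\le W_w\text{ on }T\Big\}
$$
is a continuous seminorm on $C(T)$. By the Hahn--Banach theorem there is a complex measure $\nu$ on $T$ with $\int h\,d\nu=\mathbf n(h)$ and $\int|k|\,d|\nu|\le\mathbf n(k)$ for all $k$. Return to the disc, transplanting $\nu$ so that its pairing with $\cH$ is preserved. It then has intensity at most $1$.

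Spread the mass of $\nu$ at each point $a$ over the disc of centre $a$ and radius $\sqrt t\,\rho(a)$, using a fixed smooth radial bump. The resulting measure $\nu_1$ has a smooth density, has intensity at most $C$, and acts on $\cH$ as $\nu$ does. Since $\rho^2|B''|\le C$, Taylor's formula gives $|B|\le Ct$ on $\supp\nu_1$.

The function $\psi_0(z)=\frac1{2\pi i}\int\frac{d\nu_1(\zeta)}{z-\zeta}$ satisfies $\int_\T k\psi_0\,dz=\int k\,d\nu$ for $k\in\cH$. Hence its distance in $C(\T)$ from the disc algebra is at most $1$. Subtract a polynomial from $\psi_0$ to obtain $\psi$ with $|\psi|\le1+\eta$ on $\T$. By the Cauchy--Pompeiu formula,
$$
\psi(z)=P[\psi](z)+\frac1{2\pi i}\int\frac{1-|z|^2}{(z-\zeta)(1-\bar z\zeta)}\,d\nu_1(\zeta).
$$
The mean modulus of this kernel over the small disc around $a$ is at most $Ct^{-1/2}(1-|z|^2)|1-\bar za|^{-2}$. Thus $|\psi|\le Ct^{-1/2}$ in $\D$, and $|B\psi|\le C\sqrt t$ on $\supp\nu_1$.

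Let $q$ be a Taylor polynomial of $(1+2\eta)\arctan(\zeta/(1+2\eta))$ of so high a degree that $|\re q|\le\pi/4+2\eta$ for $|\zeta|\le1+\eta$. Since $q(0)=0$, the function $q(B\psi)/B$ is smooth. Stokes' formula and $q'(0)=1$ give
$$
\int_\T q(B\psi)\,\omega=\int h\,q'(B\psi)\,d\nu_1=\mathbf n(h)+O(C_\eta\sqrt t).
$$
As $\omega$ is real on $\T$, the real part of the left side is at most $\pi/4+2\eta$. It remains to take $t$ small.
\end{proof}

We fix this $W$. The following inequality combines Uchiyama's lemma with the Fej\'er--Riesz inequality.

\begin{lm}\label{embedding}
For $0<\lambda\le1$,
$$
\frac\lambda{N'}\int_\Sigma\rho\,W\Delta\phi\,dA+2\int_\R W\,dx\le e^{\lambda(1+\eta)}\int_{\partial\Sigma}w.
$$
\end{lm}

\begin{proof}
Let $V=1-\lambda\eta\phi/N'$, so that $1\le V^p\le e^{\lambda(1+\eta)}$, and let $S=WV^{1-p}$. The function $(a,b)\mapsto a^pb^{1-p}$ is convex and $W^{1/p}$ is harmonic. Therefore
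$$
\Delta S\ge(1-p)WV^{-p}\Delta V=\frac\lambda{N'}WV^{-p}\Delta\phi,\qquad WV^{-p}\le S\le P[w].
$$
For $0<b<\pi/2$, Green's formula gives
$$
\int_{|y|<b}(b-|y|)\Delta S\,dA+2\int_\R S\,dx=\int_\R\big(S(x+ib)+S(x-ib)\big)dx\le\int_{\partial\Sigma}w.
$$
The formula is justified by a cutoff in $x$, since $S\in L^1(\Sigma)$ and $\Delta S\ge0$. Let $b\to\pi/2$ and use $\cos y\le\pi/2-|y|$.
\end{proof}

\subsection{A Schwarz Lemma for $v$}
On $\{|B|>\sigma\}$ put
$$
s:=\log\frac{|B|}\sigma,\qquad\Psi:=\frac1{\delta'}\left(\frac Ks\right)^K.
$$
Then $\Psi\le1/\delta'$ where $|B|\ge\delta'$, and $\Psi\le C/\delta$ where $|B|\ge\delta/4$. Also
\begin{equation}\label{BPsi}
|B|\Psi=e^{s-K}(K/s)^K\ge1.
\end{equation}

\begin{lm}\label{schwarz}
If $\delta$ is sufficiently small in terms of $\eta$, then $|v|\le(1+\eta)\rho W\Psi$ on $\{|B|>\sigma\}$.
\end{lm}

\begin{proof}
The ratio $A:=|v|/(\rho W\Psi)$ tends to $0$ at $\partial\Omega$. In the disc coordinate $|v|/\rho-|h|\to0$ uniformly at $\T$. So the first inequality of Lemma \ref{majorant} shows that the upper limit of $A$ at $\T$ is at most
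$$
\frac{\delta'}\eta\left(\frac{\log(1/\sigma)}K\right)^K,
$$
which is less than $1$ for small $\delta$. If the lemma fails, then $A$ has an interior maximum, greater than $1+\eta$. We compute at that point.

Put $\alpha:=\rho|\nabla v|/|v|$. By \eqref{BPsi} and Lemma \ref{majorant},
\begin{equation}\label{alphaA}
\alpha A=\frac{|h|}{W|B|\Psi}\le\frac1\eta.
\end{equation}
Up to a constant, $\log A=\log|v|-\log\rho-\log W+K\log s$. Its gradient vanishes, so \eqref{harnack} and $|\nabla\rho|\le1$ give
\begin{equation}\label{firstorder}
K\rho|\nabla s|/s\le\alpha+1+p\le3/\eta.
\end{equation}
The functions $v$ and $s$ are harmonic, and $\Delta\log\rho=-\rho^{-2}$. Hence
$$
0\ge\rho^2\Delta\log A\ge-\alpha^2+1-K\rho^2|\nabla s|^2/s^2\ge-\alpha^2+1-\eta.
$$
Thus $\alpha A>(1+\eta)\sqrt{1-\eta}>1$, and by \eqref{alphaA},
\begin{equation}\label{contra}
|h|>W|B|\Psi\ge W.
\end{equation}
In particular $|B|\Psi<1/\eta$, which forces $s\le C_\eta$ by \eqref{BPsi}. Together with \eqref{firstorder} this gives
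$$
|B|+\rho|B'|=\sigma e^s(1+\rho|\nabla s|)\le C_\eta\delta.
$$
For small $\delta$ our point lies in $T$, and \eqref{contra} contradicts Lemma \ref{majorant}.
\end{proof}

\subsection{The Terms on the Real Axis}

\begin{lm}\label{axis}
With the intervals $(\alpha_j,\beta_j)$ transplanted to $\Sigma$,
\begin{itemize}
\item[(i)] $\displaystyle\sum_j\int_{\alpha_j}^{\beta_j}|\omega|\le\frac1\epsilon\int_\R W\,dx+\frac{C\eta}\epsilon+C_\eta$;
\item[(ii)] $\displaystyle\sum_j|v(\beta_j)-v(\alpha_j)|\le C_\eta\sqrt N/\delta$.
\end{itemize}
\end{lm}

\begin{proof}
(i) On these intervals $|B|\ge\epsilon$. The points of $T$ contribute at most $\epsilon^{-1}\int_\R W$, and the points where $|B|>t^3$ contribute at most $Ct^{-3}$. The remaining points lie in
$$
G:=\{x\in\R:|B|\le t^3,\ |B'|>t/2\}.
$$
Since $|B''|\le C$ on $\R$, a unit interval splits into at most $C/t$ pieces on which $B'$ varies by at most $t/4$. On a piece that meets $G$, the real function $B$ has $|B'|\ge t/4$, so the piece meets $G$ in length at most $8t^2$. Consequently
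$$
\int_G|h|\,dx\le Ct\sum_{k\in\Z}\max_{[k,k+1]}|h|\le Ct\le C\eta.
$$

(ii) At each finite endpoint $f=0$, so $|B|\ge\delta$. At an infinite endpoint $v=0$. For $k\in\Z$ let $R_k=[k-1,k+2]\times[-1,1]$. By \eqref{harnack} and Lemmas \ref{majorant} and \ref{schwarz},
\begin{equation}\label{local}
|v|+|\nabla v|\le C_\eta W(k)/\delta\qquad\text{on }R_k\cap\{|B|\ge\delta/4\}.
\end{equation}
The subharmonic function $\log(\delta^2+|B|^2)$ has oscillation at most $CN$, and its Laplacian is at least $|B'|^2/\delta^2$ where $|B|<\delta$. Hence $\int_{R_k\cap\{|B|<\delta\}}|B'|^2dA\le CN\delta^2$. By the coarea formula, there is a regular value $l\in(\delta/4,\delta/2)$ for which $R_k\cap\{|B|=l\}$ has length at most $C\sqrt N$.

Consider the intervals $(\alpha_j,\beta_j)$ contained in $[k,k+1]$. Replace each maximal subinterval on which $|B|<l$ by the upper half of the boundary of the component of $\{|B|<l\}$ that contains it. Different subintervals give different components. The increment of $v$ along such an arc is at most $C_\eta W(k)/\delta$ times the length of its part in $R_k$. Indeed, if the arc stays in $R_k$ we use the gradient bound in \eqref{local}. Otherwise that length is at least $1$, and we use the bound on $|v|$ at the two ends. So these intervals contribute at most $C_\eta\sqrt N\,W(k)/\delta$.

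The intervals not contained in any $[k,k+1]$ have at most two endpoints in each $[k,k+1]$, and there \eqref{local} applies directly. Finally, $\sum_kW(k)\le C_\eta\int_\R W\le C_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relaxed}]
Insert \eqref{phi} and Lemmas \ref{schwarz} and \ref{axis} into \eqref{dual}. For small $\delta$ we have $(1+\eta)N'/\delta'\le(1+3\eta)X$, and the error terms $N'+C_\eta\sqrt N/\delta$ are at most $\eta X$. Thus
$$
|\Lambda(L)|\le(1+3\eta)\frac X{N'}\int_\Sigma\rho\,W\Delta\phi\,dA+2Y\int_\R W\,dx+C\eta(X+Y).
$$
By Lemmas \ref{majorant} and \ref{embedding}, the right side is at most $(\pi/4+C\eta)e^\lambda\max\{X/\lambda,Y\}$ for every $\lambda\in(0,1]$. Now use \eqref{defE}.
\end{proof}

The upper bound for $C(\delta)$ is obtained by omitting symmetry from Sections \ref{idea} and \ref{logsection}, with $\tau=\delta^2$ in the reduction. Then $\theta$ is any locally constant real function, $L$ is any analytic branch of $\log f$ on $\Omega$, and the last two terms of \eqref{dual} are absent. Taking $\lambda=1$ gives $\|\re u\|_\infty\le(\pi/4+C\eta)eX$, and we put $g_1=e^{\kappa-u}$.

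\section{Construction of the Correcting Function}

We now prove Proposition \ref{correct}. Write $n:=\log(1/\sigma)$ and $\Omega:=\{|B|<\sigma\}$. The values of $\theta/2\pi$ on $Z$ are the winding numbers of a cycle with real coefficients. We will cut this cycle into arcs, round the coefficients to integers, and join the loose ends to $\T$ by slits.

\subsection{The Contour}
The stopping time below is a variant of the one used for $\varepsilon$-approximation of harmonic functions in \cite[Chapter VIII]{Garnett}.

\begin{lm}\label{contour}
There is an open set $U$, with $Z\subset U$ and $\overline U\subset\Omega$, whose oriented boundary is a finite sum of piecewise analytic closed curves. On these curves $|B|\ge\sigma/3$, and arc length on them has intensity at most $Cn$.
\end{lm}

\begin{proof}
We work in $\C_+$. Put
$$
G:=\frac B\sigma,\qquad G^\#:=\frac{|G'|}{1+|G|^2},\qquad\beta:=\frac{|G|^2}{1+|G|^2},\qquad d\mu:=y\,(G^\#)^2dA.
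$$
Then $|\nabla\beta|\le G^\#$ and $|\Delta\beta|\le4(G^\#)^2$. For an interval $I$, let $Q(I)$ be the square over $I$, let $Q^+(I)$ be its closed top half, and let $z_I$ be the midpoint of its top side. Let $Q^*(I)$ be the $|I|/4$-neighbourhood of $Q^+(I)$. The function $\log(1+|G|^2)$ is bounded by $Cn$ and has Laplacian $4(G^\#)^2$. So the Riesz representation gives $\mu(Q(I))\le Cn|I|$.

We use finitely many generations of dyadic subintervals of a large interval $I_0$, enough that $\{|G|\le1\}$ lies in the interior of $\bigcup Q^+(I)$. Call $I$ \textit{good} if $yG^\#\le c_0$ on $Q^+(I)$, where $c_0$ is a small absolute constant, and \textit{bad} otherwise. Dufresnoy's inequality \cite[Theorem 6.1]{Hayman} states that if $a:=\int_{|\zeta-z|<r}(G^\#)^2dA<\pi$, then $r^2G^\#(z)^2\le a/(\pi-a)$. It shows that $|I|\le C\mu(Q^*(I))$ for bad $I$. Hence, for every dyadic $J$,
\begin{equation}\label{bad}
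\sum_{I\subset J,\ I\text{ bad}}|I|\le C\sum_{I\subset J}\mu(Q^*(I))\le Cn|J|.
\end{equation}

Split the good intervals into trees. A maximal good interval $I$ not yet used becomes the \textit{top} of a tree. This tree consists of those $J\subset I$ for which every $J'$ with $J\subset J'\subset I$ is good and satisfies $|\beta(z_{J'})-\beta(z_I)|\le1/20$. Let $\mathcal R_I$ be the union of the $Q^+(J)$ over the tree. Its perimeter is at most $6|I|$. Call $J$ a \textit{jump} of the tree if $J$ is good and its parent belongs to the tree, but $J$ does not. Every top is $I_0$, a child of a bad interval, or a jump.

Let $F=(\beta-\beta(z_I))^2$. On $\mathcal R_I$ we have $y|\nabla F|\le2c_0$ and $|\Delta F|\le C(G^\#)^2$. Moreover, $F\le Cc_0^2$ on the top side of $Q(I)$, and $F\ge1/900$ on the top side of $Q(J)$ for each jump $J$. Green's formula for $y$ and $F$ in $\mathcal R_I$ therefore gives
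$$
\sum_{J\text{ a jump}}|J|\le Cc_0|I|+C\mu(\mathcal R_I)\le\tfrac12|I|+C\mu(\mathcal R_I),
$$
if $c_0$ is small. Sum this over the tops contained in a dyadic interval $J_0$. Any other jumps strictly inside $J_0$ belong to the tree containing $J_0$, and are disjoint. Using \eqref{bad}, we obtain
\begin{equation}\label{tops}
\sum_{I\subset J_0,\ I\text{ a top}}|I|\le Cn|J_0|.
\end{equation}

Now assign a threshold $r\in[1/10,9/20]$ to each region $\mathcal R_I$ and to each bad box $Q^+(I)$. On $\mathcal R_I$ the oscillation of $\beta$ is less than $1/5$, so we can choose $r$ outside its range. In a bad box, the coarea formula gives a level curve $\{\beta=r\}$, regular and transversal to the sides, of length at most
$$
C\int_{Q^+(I)}G^\#dA\le C\big(|I|\,\mu(Q^+(I))\big)^{1/2}\le C\mu(Q^*(I)).
$$
Let $U$ be the interior of the union, over all these pieces, of the sets $\{\beta\le r\}$. Then $U\supset\{\beta<1/10\}=\{|B|<\sigma/3\}$, and $\overline U\subset\{\beta\le9/20\}\subset\Omega$. The boundary of $U$ lies in the chosen level curves and in the sides of the squares $Q(I)$ with $I$ bad or a top. By \eqref{bad} and \eqref{tops}, its length in each dyadic square $Q(J_0)$ is at most $Cn|J_0|$.
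\end{proof}

\subsection{The Slits}
We return to the disc. Our slits are trajectories of analytic vector fields that vanish on $Z$.

\begin{lm}\label{slits}
Let $(a_i)$ be a finite sequence in $\D$ with $|B(a_i)|\ge\sigma/3$, and let $\sum(1-|a_i|^2)[a_i]$ have intensity at most $M$. Then there are paths $\Gamma_i$ in $\overline\D\setminus Z$, from $a_i$ to $\T$, such that
$$
\sum_i\int_{\Gamma_i}\Big|\frac hB\Big|\,|dz|\le\frac{CM}\sigma\|h\|_1\qquad\forall h\in\cH.
$$
\end{lm}

\begin{proof}
Order the points by increasing modulus. Jones' functions \cite{Jones}, in the form due to Vinogradov, are
$$
F_i(z):=\left(\frac{1-|a_i|^2}{1-\bar a_iz}\right)^2\exp\frac{V_i(a_i)-V_i(z)}M,\qquad V_i(z):=\sum_{j\ge i}(1-|a_j|^2)\frac{1+\bar a_jz}{1-\bar a_jz}.
$$
We have $F_i(a_i)=1$ and $\re V_i(a_i)\le CM$. With $x_j=(1-|a_j|^2)^2|1-\bar a_jz|^{-2}$, we also have $\re V_i(z)\ge\sum_{j\ge i}x_j$. Hence
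\begin{equation}\label{jones}
\sum_i|F_i(z)|\le C\sum_ix_i\exp\Big(-\frac1M\sum_{j\ge i}x_j\Big)\le CM.
\end{equation}

Solve $\psi'=(BF_i)\circ\psi$, $\psi(0)=a_i$, in complex time. Let $|t|<d$ be the largest disc on which $\psi$ is analytic with values in $\D$. The Schwarz lemma gives $d|B(a_i)|\le1-|a_i|^2$. Since $BF_i\in\cH$, the solution continues past $|t|=d$. By maximality, $\psi(t_0)\in\T$ for some $t_0$ with $|t_0|=d$. By uniqueness, $\psi$ never reaches $Z$. Let $\Gamma_i$ be the path $\psi|_{[0,t_0]}$. Along it $dz/B=F_i(\psi)\,dt$. The Fej\'er--Riesz inequality and Littlewood's subordination theorem now give
$$
\int_{\Gamma_i}\Big|\frac hB\Big|\,|dz|=d\int_0^1|(hF_i)(\psi(t_0x))|\,dx\le\frac d2\cdot\frac{1+|a_i|}{1-|a_i|}\,\|hF_i\|_1\le\frac6\sigma\|hF_i\|_1.
$$
Sum over $i$ and use \eqref{jones}.
\end{proof}

\subsection{Rounding the Coefficients}
We quote two results, in rescaled form. For (i), see \cite[Theorem 1.4]{MSS}, and \cite[Theorem 2.1]{Bownik} for the version with an inequality in the hypothesis. Part (ii) is \cite[Theorem 4.1]{Bownik}.

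\begin{thm}[Marcus--Spielman--Srivastava; Bownik]\label{selection}
\leavevmode
\begin{itemize}
\item[(i)] Let $\xi_i$ be finitely many independent random vectors in $\C^d$, each taking finitely many values, with $\|\xi_i\|\le1$ and $\|\sum\E\,\xi_i\xi_i^*\|\le M$. Then $\|\sum\xi_i\xi_i^*\|\le(\sqrt M+1)^2$ for some outcome.
\item[(ii)] Let $T_j$ be finitely many positive operators on a separable Hilbert space, with $\tr T_j\le R$ and $\|\sum T_j\|\le M$. For any $\vartheta_j\in[0,1]$ there are $k_j\in\{0,1\}$ with $\|\sum(\vartheta_j-k_j)T_j\|\le2\sqrt{RM}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Proposition \ref{correct}]
Let $\vartheta$ be the fractional part of $\theta/2\pi$, and let $R=n^{1/3}$. Divide each closed curve of Lemma \ref{contour} whose hyperbolic length exceeds $R$ into blocks of hyperbolic length between $R$ and $2R$. Choose a point $a_i$ in each block, independently and uniformly with respect to hyperbolic length. Let $\xi_i$ be the normalized reproducing kernel of $H^2$ at $a_i$. For $g\in H^2$,
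$$
\sum_i\E|\langle g,\xi_i\rangle|^2\le\frac2R\int_{\partial U}|g|^2|dz|\le\frac{Cn}R\|g\|_{H^2}^2.
$$
All the points lie in a compact subset of $\D$, so Theorem \ref{selection}(i) applies after discretizing the distributions and truncating the Taylor series. It gives a choice of the $a_i$ for which $\sum(1-|a_i|^2)[a_i]$ has intensity at most $Cn/R$. Let $\Gamma_i$ be the slits of Lemma \ref{slits} for these points.

The $a_i$ cut $\partial U$ into arcs and closed curves $\gamma_j$ of hyperbolic length at most $4R$. On $\gamma_j$ the function $\vartheta$ has a constant value $\vartheta_j$. Define $b$ on the curves by $b\,|dz|=\sigma\,dz/B$, so that $|b|\le3$. Let $T_j$ be the positive operator on $H^2\oplus\overline{H^2}$ with quadratic form
$$
(h_1,\overline{h_2})\longmapsto\int_{\gamma_j}\big|h_1+\overline{bh_2}\big|^2|dz|.
$$
Then $\tr T_j\le10\int_{\gamma_j}(1-|z|^2)^{-1}|dz|\le20R$ and $\|\sum T_j\|\le Cn$. Take the $k_j$ from Theorem \ref{selection}(ii). The values of the form at $(h_1,\overline{h_2})$ and $(h_1,-\overline{h_2})$ differ by $4\sigma\re\int_{\gamma_j}h_1h_2\,dz/B$. Factoring $h=h_1h_2$ in $H^2$, we obtain
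\begin{equation}\label{rounded}
\Big|\sum_j(\vartheta_j-k_j)\int_{\gamma_j}\frac hB\,dz\Big|\le\frac{C\sqrt{Rn}}\sigma\|h\|_1\qquad\forall h\in\cH.
\end{equation}

The chain $\sum k_j\gamma_j$ has boundary $\sum e_i[a_i]$, with $e_i\in\{0,\pm1\}$ and $\sum e_i=0$. Adding $\sum e_i\Gamma_i$ and a suitable integer combination of arcs of $\T$, we get an integer cycle $\Gamma$ in $\overline\D\setminus Z$. Let $k(a)\in\Z$ be its winding number about $a\in Z$, and put $\ell=2\pi i(\vartheta-k)$ on $Z$. Then $e^\ell=e^{i\theta}$.

Let $\Lambda$ and $\omega$ be as in \eqref{omega}. Since $\im\omega=0$ along $\T$, the residue theorem gives
$$
\Lambda(\ell)=-2\pi\im\Big(\sum_j(\vartheta_j-k_j)\int_{\gamma_j}\omega-\sum_ie_i\int_{\Gamma_i}\omega\Big).
$$
By \eqref{rounded} and Lemma \ref{slits}, $|\Lambda(\ell)|\le C\sigma^{-1}(\sqrt{Rn}+n/R)\|\Lambda\|$. Hence $\|\ell\|\le Cn^{2/3}/\sigma$, as required.
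\end{proof}

The upper bounds in Theorem \ref{main} are now established.

\section{Verification of the Lower Bounds}\label{lower}

Both examples are built from layers of zeros near $\T$. Let $s\ge0$ be continuous on $\T$ and \textit{even}, that is, invariant under conjugation. For an even integer $n$, let $\zeta_j$ be the roots of $\zeta^n=-1$, and put $a_j=e^{-s(\zeta_j)/n}\zeta_j$. Let $B_{s,n}$ be the Blaschke product with those $a_j$ that lie in $\D$ as its zeros. These form non-real conjugate pairs, so we can normalize $B_{s,n}$ to be positive on $[-1,1]$.

\begin{lm}\label{layers}
As $n\to\infty$,
\begin{itemize}
\item[(i)] $\log(1/|B_{s,n}|)\to P[s]$ uniformly on compact subsets of $\overline\D\setminus\supp s$;
\item[(ii)] if $s>0$, $r=e^{-s}$ and $\gamma\in C(\T)$, then uniformly on $\T$,
$$
\frac1n\sum_j\gamma(\zeta_j)P_{a_j}(\zeta)-\gamma(\zeta)P_{r(\zeta)}(-\zeta^n)\to0.
$$
\end{itemize}
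\end{lm}

\begin{proof}
By \eqref{green}, (i) is the convergence of Riemann sums. The difference in (ii) vanishes if $s$ and $\gamma$ are constant. In general, compare the sum with the one formed from the constants $s(\zeta)$ and $\gamma(\zeta)$. The terms with $|\zeta_j-\zeta|>A/n$ contribute $O(1/A)$ to either sum. The other $O(A)$ terms differ by $o(1)$, by uniform continuity.
\end{proof}

We will also use the identity
\begin{equation}\label{arcsin}
\int_\T|1-P_r|\,dm=\frac4\pi\arcsin r,\qquad0<r<1.
\end{equation}
It follows by integrating $P_r-1$ over the arc $\{\re\zeta>r\}$, where it is positive.

\subsection{The Dependence on $\epsilon$}

\begin{prop}\label{lowereps}
As $\epsilon\to0$, uniformly in $\delta\in(0,1)$, we have $\log C(\delta,\epsilon)\ge(1-o(1))\pi^2/(8\epsilon)$.
\end{prop}

\begin{proof}
Fix $a\in(0,1)$. For small $\epsilon$ put
$$
r(\zeta):=\epsilon a^{-3}\min\{1+a^2,\ a^{-1}|1+a^2\zeta^2|\},\qquad s:=\log\frac1r,\qquad B:=\frac{z^2+a^2}{1+a^2z^2}\,B_{s,n}.
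$$
We claim that $B>\epsilon$ on $[-1,1]$ for large $n$. The first factor of $B$ is at least $a^2$ there. On compact subintervals of $(-1,1)$, the second factor tends to $e^{-P[s]}\ge\epsilon a^{-3}(1+a^2x^2)$. Near $\pm1$ the function $r$ equals the constant $r_0=\epsilon a^{-3}(1+a^2)$. So the zeros near $\pm1$ form a divisor of $(z^n+r_0)/(1+r_0z^n)$, and this divisor has modulus at least $r_0$ on $[-1,1]$. The product over the other zeros tends to $1$ in modulus as $x\to\pm1$, uniformly in $n$. This proves the claim.

Let $f_1=b_{x_0}$ and $f_2=Bb_{x_1}$. Take $x_0$ close to $1$, and then $x_1$ much closer. Then $|f_2|>\delta$ on $\{|f_1|\le\delta\}$, and $|f_2|>\epsilon$ on $[-1,x_0]$. So the pair is $(\delta,\epsilon)$-admissible. Every solution has $g_1(x_1)=1/f_1(x_1)>0$. Thus an optimal solution has $g_1=e^u$, with $u$ real symmetric and $|\re u|\le M:=\log C(\delta,\epsilon)$. Letting $x_0\to1$, we obtain such a function $u$ with $e^u=-1$ at all zeros of $B$.

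In particular, $\re u(a_j)=0$ and $|\im u(ia)|\ge\pi$. By symmetry and the Schwarz integral formula,
$$
\im u(ia)=\int_\T(\re u)\,\gamma\,dm,\qquad\gamma(\zeta):=\im\frac{2ia\zeta}{\zeta^2+a^2}.
$$
Subtracting $n^{-1}\sum\gamma(\zeta_j)P_{a_j}$ from $\gamma$ does not change this integral. Let $n\to\infty$, and use Lemma \ref{layers}(ii), \eqref{arcsin}, and $|\gamma|r\le2\epsilon a^{-4}$. We get
$$
\pi\le M\int_\T|\gamma|\,\frac4\pi\arcsin r\,dm\le(1+o(1))\frac{8\epsilon M}{\pi a^4}.
$$
Finally, let $a\to1$.
\end{proof}

\subsection{From Martingales to Blaschke Products}
For the bound in $\delta$ we need many layers. We design them on a torus and pass to the circle by rapidly increasing frequencies, a device familiar from \cite{Bourgain}. Let $t_1,\dots,t_L$ be independent and uniformly distributed on $\T$, and let $\E_k$ be the expectation given $t_1,\dots,t_k$. Let $r_k\in(0,1)$, $c_k\in\R$ and $s_k\ge0$ be continuous functions of $t_1,\dots,t_{k-1}$, invariant under simultaneous conjugation. Put $\omega_0:=1$ and
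$$
\omega_k:=\omega_{k-1}\big(1-c_kP_{r_k}(t_k)\big),\qquad F_k:=\E_k\sum_{j>k}s_j,\qquad G_k:=\E_k\sum_{j>k}\log\frac1{r_j}.
$$

\begin{lm}\label{transfer}
Suppose that, for $1\le k\le L$, we have $F_{k-1}<N$ everywhere and $G_{k-1}<N$ on $\supp s_k$. Then
$$
\Big|\sum_k\E\,s_k\omega_{k-1}\Big|\le M\,\E|\omega_L|,\qquad M:=\log\min\{C(\delta),C(\delta,1)\}.
$$
\end{lm}

\begin{proof}
We choose even integers $n_1',n_1,n_2',n_2,\dots,n_L$ in this order, each sufficiently large. Functions of the $t_j$ become even functions on $\T$ by the substitution $t_j=-\zeta^{n_j}$. Put
$$
f^{(k)}:=\prod_{j\le k}B_{s_j,n_j'},\qquad B^{(k)}:=z\prod_{j\le k}B_{\log(1/r_j),n_j}.
$$
We arrange by induction that
\begin{equation}\label{invariant}
\min\Big\{\log\frac1{|f^{(k)}|}+P[F_k],\ \log\frac1{|B^{(k)}|}+P[G_k]\Big\}<N\qquad\text{on }\overline\D.
\end{equation}
Both expressions are continuous with values in $[0,\infty]$. For $k=0$ the first one is $F_0<N$.

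Assume \eqref{invariant} for $k-1$. By hypothesis, its second expression is less than $N$ in a neighbourhood of $\supp s_k$. Apply Lemma \ref{layers}(i) outside this neighbourhood. For large $n_k'$, the inequality survives when $f^{(k-1)}$ is replaced by $f^{(k)}$ and $F_{k-1}$ by $F_{k-1}-s_k=\E_{k-1}F_k$. Next, the maximum of $F_k$ on the torus is less than $N$. So the first expression in \eqref{invariant} is less than $N$ in an annulus adjacent to $\T$ that does not depend on $n_k$. On the remaining compact disc, as $n_k\to\infty$,
$$
P[F_k]\to P[\E_{k-1}F_k],\qquad\log\frac1{|B_{\log(1/r_k),n_k}|}+P[G_k]\to P[G_{k-1}]
$$
uniformly. This completes the induction.

Let $f=f^{(L)}$ and $B=B^{(L)}$. Then $\max\{|f|,|B|\}>\delta$, and $f>0$ on $(-1,1)$. So the pair is $(\delta,1)$-admissible. Hence there is a harmonic function $U=\log|g_1|$ with $|U|\le M$ and $U=\log(1/|f|)$ at the zeros of $B$. Define measures on these zeros by
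$$
\nu_0:=[0],\qquad\nu_k:=\nu_{k-1}-\frac1{n_k}\sum_j(c_k\omega_{k-1})(\zeta_j)\,[a_j],
$$
where $\zeta_j$ and $a_j$ belong to the $k$th layer of $B$. Their total variations are bounded independently of the frequencies. Below, $\approx$ denotes an error that can be made arbitrarily small by the successive choices.

By Lemma \ref{layers}(ii), $\int P_a\,d\nu_k(a)\approx\omega_k$ uniformly on $\T$. Therefore $|\int U\,d\nu_L|$ is at most $M\E|\omega_L|$, up to such an error. On the other hand, $\int U\,d\nu_L=\sum_k\int\Phi_k\,d\nu_L$, where $\Phi_k=\log(1/|B_{s_k,n_k'}|)$. The measure $\nu_L-\nu_{k-1}$ is chosen after $\Phi_k$. It lives arbitrarily near $\T$, where $\Phi_k$ vanishes. The measure $\nu_{k-1}$ is chosen before $\Phi_k$. So Lemma \ref{layers}(i) gives
$$
\int\Phi_k\,d\nu_L\approx\int\Phi_k\,d\nu_{k-1}\approx\int P[s_k]\,d\nu_{k-1}\approx\int_\T s_k\omega_{k-1}\,dm\approx\E\,s_k\omega_{k-1}.
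$$
Summing over $k$ proves the lemma.
\end{proof}

\subsection{The Dependence on $\delta$}

\begin{prop}\label{lowerdelta}
As $\delta\to0$, we have $\log\min\{C(\delta),C(\delta,1)\}\ge(1-o(1))\frac{\pi e}4X$.
\end{prop}

\begin{proof}
Fix $0<\eta<1/10$. The auxiliary objects $\chi,J,L,d_k,r,\psi,\kappa$ below depend on $\eta$ but not on $\delta$.

\smallskip
\noindent\textit{Step 1: The target values.}
Let $\chi:\T\to[0,1]$ be even, with mean $1-\eta$. For independent uniform points $\tau_1,\dots,\tau_J$ of $\T$ put
$$
\alpha_0:=1,\qquad\alpha_i:=\chi(\tau_1)\cdots\chi(\tau_i),\qquad H_i:=\exp\Big(\alpha_i+\eta\sum_{j<i}\alpha_j\Big).
$$
Then $\log H_i$ is a martingale. Let $q=(1-\eta)e^\eta<1$. If $\chi$ is an indicator function, then
$$
\E\,\alpha_iH_i=eq^i,\qquad\E H_J=\eta e^\eta\sum_{i<J}q^i+eq^J.
$$
So we can fix a large $J$, and then a \textit{continuous} $\chi$ close in measure to an indicator, such that
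\begin{equation}\label{gain}
\eta\sum_{i<J}\E\,\alpha_iH_i>e^{1-2\eta}\,\E H_J.
\end{equation}

\smallskip
\noindent\textit{Step 2: Steering $\omega_k$ to the targets.}
For $k<L$ we take a constant $r_k=r$ and $c_k=d_k(1+r)/(1-r)$, with $0\le d_k\le1$. Then
\begin{equation}\label{step}
\omega_k=\omega_{k-1}\frac{A_k-2r\re t_k}{|t_k-r|^2},\qquad A_k:=1+r^2-d_k(1+r)^2\in[-2r,1+r^2].
\end{equation}
The mean of $\log|A-2r\re t|$ over $t\in\T$ is $\log r$ for $|A|\le2r$, and it increases to $0$ as $A$ goes from $2r$ to $1+r^2$. The mean of $\log|t-r|$ is $0$. Thus
\begin{equation}\label{super}
\E_{k-1}\log|\omega_k|\le\log|\omega_{k-1}|\qquad(k<L).
\end{equation}

Divide the steps $k<L$ into rounds $i=0,\dots,J-1$. Round $i$ consists of a block of steering steps, followed by one step $k(i)$ at which $d_{k(i)}=0$. We set $\tau_{i+1}=t_{k(i)}$. So $H_i$ is known when round $i$ begins.

Consider first the limiting value $r=1$ in \eqref{step}. A step with $d_k=0$ leaves $\omega_k$ unchanged, and a step with $d_k=1$ multiplies it by $-\cot^2(\frac12\arg t_k)$. After pairs of steps of the second kind, $\log\omega_k$ performs a random walk whose increments have mean zero, finite variance, and a density. By the Chung--Fuchs theorem \cite{CF}, such a walk almost surely visits every open interval. In round $i$, take these pairs of steps until $|\omega_k/H_i-1|<\eta/2$, and use $d_k=0$ for the rest of the block. With long blocks, all rounds succeed with probability as close to $1$ as we wish.

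Now $L$ is fixed. Approximate the $d_k$ in measure by continuous, conjugation invariant functions with values in $[0,1]$, and take $r<1$ close to $1$. The finite products \eqref{step} converge in probability under this approximation. So we can arrange that $L\log(1/r)\le\eta$, and that
\begin{equation}\label{success}
|\omega_{k(i)-1}/H_i-1|<\eta\qquad(0\le i<J)
\end{equation}
on an event of probability arbitrarily close to $1$. We make it so close that \eqref{gain} still holds when the expectations on its left side are restricted to this event.

\smallskip
\noindent\textit{Step 3: The zeros of $f$ and the last layer of $B$.}
Let $\psi:\R\to[0,1]$ be continuous, equal to $1$ on $[1-\eta,1+\eta]$, and supported in $[1-2\eta,1+2\eta]$. Put
$$
s_{k(i)}:=(N-1)\,\eta\,\alpha_i\,\psi(\omega_{k(i)-1}/H_i),
$$
and $s_k:=0$ for all other $k$. Since $\eta\sum_{j\ge0}(1-\eta)^j=1$, we have $F_k\le N-1$ for all $k$. Each product $s_k\omega_{k-1}$ is non-negative, so \eqref{gain} and \eqref{success} give
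\begin{equation}\label{numerator}
\sum_k\E\,s_k\omega_{k-1}\ge(N-1)(1-\eta)e^{1-2\eta}\,\E H_J.
\end{equation}

Let $k=k(i)$. As $\kappa\downarrow0$, the continuous functions $\E_{k-1}\log(|\omega_{L-1}|+\kappa)$ decrease. By \eqref{super} their limit is at most $\log|\omega_{k-1}|$, which is at most $\log H_i+2\eta$ on $\supp s_k$. By compactness we can fix $\kappa>0$ such that, for every $i$,
$$
\E_{k-1}\log(|\omega_{L-1}|+\kappa)<\log H_i+3\eta\qquad\text{on }\supp s_k.
$$
Define the last step by
$$
c_L:=1,\qquad r_L:=\frac{\delta e^{4\eta}H_J}{|\omega_{L-1}|+\kappa}.
$$
Then $r_L\to0$ uniformly as $\delta\to0$. Since $\E_{k-1}\log H_J=\log H_i$, on $\supp s_k$ we have
$$
G_{k-1}\le L\log\frac1r+N-4\eta-\log H_i+\E_{k-1}\log(|\omega_{L-1}|+\kappa)<N.
$$
Thus Lemma \ref{transfer} applies. By \eqref{arcsin},
$$
\E|\omega_L|=\frac4\pi\E\big(|\omega_{L-1}|\arcsin r_L\big)\le(1+o(1))\frac4\pi\,\delta e^{4\eta}\,\E H_J.
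$$
Together with \eqref{numerator}, this gives $M\ge(1-o(1))(1-\eta)e^{-6\eta}\frac{\pi e}4X$. Finally, let $\eta\to0$.
\end{proof}

Since $C(\delta,\epsilon)\ge C(\delta,1)$, Propositions \ref{lowereps} and \ref{lowerdelta} give the lower bounds in Theorem \ref{main}. Indeed, as $\min\{\delta,\epsilon\}\to0$, the larger of $eX$ and $Y/2$ tends to infinity, so the corresponding proposition applies. The proof of Theorem \ref{main} is complete.

\end{document}
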